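\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\OO{\mathcal{O}}
\def\eps{\varepsilon}
\def\sign{\mathrm{sign}}

\title{On real osculating polynomial curves and the\\
Rababah--H\"ollig--Koch conjecture in degrees $2^ap$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rababah, H\"ollig and Koch conjectured that a generic real plane arc
can be approximated to order $2n$ by a real polynomial curve of degree
$n$. We show that the approximating curves are the critical points of
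a weighted homogeneous potential, and we bound their number from below
by Morse theory. The bound involves the rotation of the approximating
curves whose degree divides $n$. As a consequence, a single condition
on the $8$-jet of the arc implies the conjecture in all the degrees
$4p$, $p$ prime, where the number of complex solutions is even. For a
fixed $7$-jet, this condition excludes at most one interval of values
of the eighth derivative. A similar statement holds in the degrees
$2^ap$. The conjecture in its full generality is not settled here.
\end{abstract}

\section{Introduction}
Let $y=f(x)$ be a smooth real arc, with Taylor series
$$f(x)=a_2x^2+a_3x^3+\cdots,\qquad a_2>0 .$$
Its Taylor polynomial of degree $n$ approximates it to order $n+1$.
One may do much better with a parametric curve $(x(t),y(t))$, where
$x$ and $y$ are real polynomials of degree at most $n$. After the
normalization $x(0)=y(0)=0$, $x'(0)=1$, there remain $2n-1$
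coefficients, and as many equations in
\begin{equation}\label{contact}
f(x(t))-y(t)=O(t^{2n}).
\end{equation}
Rababah \cite{Rab} conjectured that this system has a \emph{real}
solution, and H\"ollig and Koch \cite{HK} made the corresponding
conjecture for interpolation at $2n$ nearby points. As in
\cite{HK,Bry}, we consider the problem for generic arcs. We first
recall what is known about it.

\subsection{Overview on low degrees and special arcs}
The subject starts with the cubic scheme of order six of de Boor,
H\"ollig and Sabin \cite{BHS}. Quartics were treated by Scherer
\cite{Sch}. Jakli\v{c}, Kozak, Krajnc and \v{Z}agar proved the
conjecture for $n\leq 5$ in \cite{JKKZ1}, and in all degrees for the
class of circle-like curves in \cite{JKKZ2}.

\subsection{Overview on the enumeration of solutions}
Brysiewicz \cite{Bry} showed that the complex solutions are counted by
the primitive necklaces with $n$ black and $n$ white beads. Their
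number is $1,1,3,8,25,75,245,800,\ldots$ and is odd exactly when $n$
is squarefree. In that case a real solution exists by parity. His count
allows curves which are singular at $t=0$, and he leaves open whether
such curves occur for a generic arc. When $n$ has a square factor,
parity gives no information.

\subsection{Contents of the paper}
We do not prove the conjecture for all generic arcs. We obtain a lower
bound for the number of real solutions which is valid in every degree,
and we show that it is positive in infinitely many non-squarefree
degrees under a condition on a jet of fixed order.

In section \ref{potential} we write \eqref{contact} as the critical
point equations of one polynomial, and we compute its Hessian, in
particular at the multiple covers of the solutions of lower degree.

In section \ref{generic} we prove that, for a generic arc, these covers
are the only solutions with $x'(0)=0$. This answers the question of
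\cite{Bry} for plane curves of bidegree $(n,n)$.

Section \ref{morse} contains the lower bound (theorem \ref{main}). Its
proof rests on the fact that, after a linear perturbation of the
potential, all the covers have the same critical value, so that they
cannot cancel each other in homology.

In section \ref{appli} we return to the conjecture. The simplest case
of theorem \ref{twop} reads as follows. The tangent line, the
osculating parabola and the real osculating quartics each lie locally
on one side of the arc. \emph{If they are not equally divided between
the two sides, then the conjecture holds in degree $4p$ for every
prime $p$.} We also prove the conjecture in any degree $n$ for the
generic arcs whose jet of order $2m$ is close to that of an ellipse,
where $m$ is the largest proper divisor of $n$.

\medskip
\noindent\textbf{Notation:} We write $[t^j]g$ for the coefficient of
$t^j$ in a Laurent series $g$, and $V_m\simeq\RR^m$ for the space of
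real polynomials $x=x_1t+\cdots+x_mt^m$. We set
$$e_j(x)=[t^j]f(x(t)),\qquad h_j(x)=[t^j]f'(x(t)).$$
Both are homogeneous of degree $j$ when $x_i$ has weight $i$. The
signature of a real symmetric matrix is the number of its positive
eigenvalues minus the number of its negative ones.

\section{The potential of an arc}\label{potential}
In \eqref{contact} the polynomial $y$ must be the truncation of
$f(x(t))$, so the only unknown is $x$.

\begin{definition}
An \emph{osculant of degree $m$} is a polynomial $\xi\in V_m$ such that
$$\xi_1=1,\qquad e_{m+1}(\xi)=\cdots=e_{2m-1}(\xi)=0 .$$
We denote their set by $\OO_m$. For $\xi\in\OO_m$ we put
$c(\xi)=e_{2m}(\xi)$, and we call $\eps(\xi)=\sign\,c(\xi)$ the
\emph{side} of $\xi$.
\end{definition}

The degree is part of the data, so the sets $\OO_m$ are regarded as
disjoint. The tangent line is the only osculant of degree $1$, and its
side is $+1$. There is also exactly one osculant of degree $2$, the
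osculating parabola, for which
\begin{equation}\label{parabola}
\xi=t-\frac{a_3}{2a_2}t^2,\qquad c(\xi)=a_4-\frac{5a_3^2}{4a_2}.
\end{equation}

\subsection{Osculants as critical points}
Let $\Phi$ be a primitive of $f$. The \emph{potential} of degree $m$ is
the polynomial function
$$P_m(x)=[t^{2m+1}]\,\Phi(x(t)),\qquad x\in V_m .$$
(For a hyperbola it is, up to normalization, the Landau--Ginzburg
potential used by Gepner \cite{Gep} for the cohomology of a
Grassmannian.) It is weighted homogeneous of degree $2m+1$, and
\begin{equation}\label{grad}
\frac{\partial P_m}{\partial x_i}=e_{2m+1-i},\qquad
\frac{\partial^2P_m}{\partial x_i\partial x_j}=h_{2m+1-i-j}.
\end{equation}
Hence $\OO_m$ is the set of critical points of the restriction of
$P_m$ to the hyperplane $x_1=1$. The Hessian of this restriction is the
Hankel matrix
$$K(\xi)=\big(h_{2m+1-i-j}(\xi)\big)_{2\leq i,j\leq m}.$$
We say that $\xi$ is \emph{nondegenerate} if $K(\xi)$ is invertible, and
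we call the signature $s(\xi)$ of $K(\xi)$ the \emph{rotation} of
$\xi$. The tangent line is nondegenerate, of rotation $0$.

\begin{remark}
The numbers $h_j(\xi)$ occurring in $K(\xi)$ are Taylor coefficients of
the slope $y'/\xi'$. By the Hermite--Hurwitz theorem
\cite[ch.~XV]{Gan}, $s(\xi)$ is thus the signed number of half-turns
made by the tangent along the whole real curve. This explains the name,
and will not be used.
\end{remark}

A nondegenerate osculant solves the interpolation problem as well, by
the following standard argument.

\begin{proposition}\label{interp}
Suppose that $f$ has a nondegenerate osculant $\xi$ of degree $n$. For
all small $\delta$ and all $u_1,\ldots,u_{2n}\in[-\delta,\delta]$, not
necessarily distinct, there is a real polynomial curve of degree at most
$n$ which interpolates the arc at these abscissae. Over
$[-\delta,\delta]$ it is a graph, at distance $O(\delta^{2n})$ from the
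arc.
\end{proposition}
\begin{proof}
Every $x\in V_n$ close to $\xi$ with $x_1=1$ is invertible on a fixed
neighborhood of $0$. Let $Y$ be the polynomial of degree less than $2n$
which interpolates $f\circ x$, in the sense of Hermite, at the points
$x^{-1}(u_i)$. Its coefficients are smooth functions of $(x,u)$, equal
to the $e_j(x)$ when $u=0$. Since $K(\xi)$ is invertible, the implicit
function theorem gives $x=x(u)$ for which the coefficients of degrees
$n+1,\ldots,2n-1$ vanish. The curve $(x,Y)$ has the required properties,
by the usual formula for the interpolation error.
\end{proof}

Let now $F$ be any weighted homogeneous polynomial of degree $2m+1$ on
$V_m$, with Hessian $H_F$, and let $E=(x_1,2x_2,\ldots,mx_m)$. At a
point where $\nabla F=(u,0,\ldots,0)$, Euler's identity, applied to $F$
and to its partial derivatives, gives
\begin{equation}\label{euler}
(2m+1)F=ux_1,\qquad H_F\,E=(2mu,0,\ldots,0).
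\end{equation}
If moreover $x_1\neq0$, then $E$ spans a complement of $W=\{x_1=0\}$
which is orthogonal to $W$ for $H_F$. Therefore, as quadratic forms,
\begin{equation}\label{split}
H_F\simeq {H_F}_{|W}\oplus\langle 2mux_1\rangle .
\end{equation}

\subsection{The Hessian at a multiple cover}
Let $n=km$ with $k\geq1$. For $\xi\in\OO_m$ and $\lambda\in\RR^*$, the
polynomial $x=\xi(\lambda t^k)$ belongs to $V_n$, and by \eqref{grad}
\begin{equation}\label{gradcover}
\nabla P_n(x)=(\lambda^{2m}c(\xi),0,\ldots,0).
\end{equation}
We call $x$ a \emph{cover} of $\xi$ when $k\geq 2$.

\begin{lemma}\label{hessian}
Suppose that $\xi$ is nondegenerate and $c(\xi)\neq0$. Then the Hessian
of $P_n$ at $\xi(\lambda t^k)$ is invertible. Its signature is $0$ if
$k$ is even, and $\sign(\lambda)\,(s(\xi)+\eps(\xi))$ if $k$ is odd.
\end{lemma}
\begin{proof}
By \eqref{split}, the Hessian $H$ of $P_m$ at $\xi$ is invertible, of
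signature $s(\xi)+\eps(\xi)$. Write the indices $1\leq i,j\leq n$ as
$i=r+(\alpha-1)k$ and $j=r'+(\beta-1)k$, with $1\leq r,r'\leq k$ and
$1\leq\alpha,\beta\leq m$. As $f'(x(t))$ is a series in $t^k$, the entry
$h_{2n+1-i-j}(x)$ vanishes unless $r+r'=k+1$. In that case it equals
$$M_{\alpha\beta}:=\lambda^{2m+1-\alpha-\beta}\,
h_{2m+1-\alpha-\beta}(\xi).$$
The matrix $M$ is congruent to $\lambda H$. Each pair $\{r,r'\}$ with
$r\neq r'$ contributes an invertible block
$\left(\begin{smallmatrix}0&M\\M&0\end{smallmatrix}\right)$ of signature
$0$. If $k$ is odd there is one more block $M$, for $r=r'=(k+1)/2$.
\end{proof}

\section{The osculants of a generic arc}\label{generic}
To use the homogeneity of the potential we have to drop the condition
$x_1=1$. We set
$$\Gamma_n=\{x\in V_n\setminus\{0\}\ :\
e_{n+1}(x)=\cdots=e_{2n-1}(x)=0\}.$$

\begin{definition}
The arc $f$ is \emph{$N$-generic} if, for every $n\leq N$,
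\begin{itemize}
\item[a)] the set $\OO_n$ is finite, and its elements are nondegenerate
and satisfy $c(\xi)\neq0$;
\item[b)] every element of $\Gamma_n$ is of the form $\xi(\lambda t^k)$,
with $k\mid n$, $\xi\in\OO_{n/k}$ and $\lambda\in\RR^*$.
\end{itemize}
\end{definition}

The expression in b) is unique, since $\lambda t^k$ is the lowest term
of the polynomial. To show that the definition deserves its name we need
the following lemma.

\begin{lemma}\label{lagrange}
Let $x\in\CC[t]$ be of degree at most $n$ and of order $k\geq2$ at $0$.
Suppose that $[t^{2n+i}]\,x^\nu=0$ for all $\nu\geq1$ and all
$1\leq i\leq k-1$. Then $x\in\CC[t^k]$.
\end{lemma}
\begin{proof}
Choose a series $w(t)$ of order one with $w^k=x$, and let $t=\tau(w)$ be
its inverse. For positive integers $l$ and $M$, the Lagrange inversion
formula reads
$$M\,[t^M]\,w^l=l\,[w^{-l}]\,\tau^{-M}.$$
Thus, for $M=2n+i$ with $1\leq i\leq k-1$, the series $\tau^{-M}$
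contains no negative power of $w^k$. Its lowest term shows that $k$
divides none of these $k-1$ integers $M$. Hence $k$ divides $2n$.

Write $\tau^{-1}=\gamma w^{-1}(1+\sum_{l\geq1}d_lw^l)$. Suppose that
$d_l\neq0$ for some $l$ which is not a multiple of $k$, and take the
least such $l$. Choose $i\equiv l \pmod k$ and put $M=2n+i$. The
coefficient of $w^{l-M}$ in $\tau^{-M}$ is $M\gamma^Md_l\neq0$, and $k$
divides $l-M$. It follows that $l\geq M>2n$.

In all cases $\tau\in w\,\CC[[w^k]]+O(w^{2n+2})$. The inverse series
has the same form, so $x=w^k\in\CC[[t^k]]+O(t^{2n+2})$. Since
$\deg x\leq n$, the lemma follows.
\end{proof}

\begin{theorem}\label{gen}
There is a non-zero polynomial in $a_2,\ldots,a_{2N}$ such that every
arc at which it does not vanish is $N$-generic.
\end{theorem}
\begin{proof}
We prove that a) and b) hold even for the complex solutions, when
$a=(a_2,\ldots,a_{2N})$ lies outside a proper algebraic subset of
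$\CC^{2N-1}$.

On $x_1=1$, the polynomial $e_j-a_j$ depends only on $x$ and
$a_2,\ldots,a_{j-1}$. So the equations of $\OO_n$ can be solved
successively for $a_{n+1},\ldots,a_{2n-1}$, and the variety of pairs
$(a,\xi)$ is an affine space of dimension $2N-1$. A point of it is
regular for the projection $(a,\xi)\mapsto a$ exactly when $K(\xi)$ is
invertible. By generic smoothness, the general fiber is finite and
consists of such points. The equation $c(\xi)=0$ determines $a_{2n}$ in
addition, so it defines a variety of dimension $2N-2$. This proves a).

Fix $2\leq k\leq n\leq N$. Let $Z$ be the set of pairs $(a,x)$ such that
$x$ satisfies the equations of $\Gamma_n$, has order exactly $k$, and
does not belong to $\CC[t^k]$. Suppose that $Z$ dominates $\CC^{2N-1}$.
By generic smoothness there is a holomorphic section $a\mapsto x$ over
some open set. Let $y$ be the truncation of $f(x)$ in degree $n$, so
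that $f(x)=y+O(t^{2n})$. We differentiate this identity with respect to
$t$, and also with respect to $a_j$, where $2\leq j\leq2n-1$. Denoting
the latter derivative by a dot, we get
$$f'(x)\,x'=y'+O(t^{2n-1}),\qquad
x^j+f'(x)\,\dot x=\dot y+O(t^{2n}).$$
Here $x'$ has order $k-1$ and $\dot x$ has order at least $k$.
Eliminating $f'(x)$ gives
$$x^jx'=x'\dot y-y'\dot x+O(t^{2n+k-1}).$$
The polynomial $x'\dot y-y'\dot x$ has degree at most $2n-1$. Hence
$[t^{2n+i}]x^\nu=0$ for $1\leq i\leq k-1$ and $3\leq\nu\leq2n$. The same
holds for $\nu\leq2$ because $\deg x\leq n$, and for $\nu>2n$ because
$x^\nu$ has order $k\nu$. Lemma \ref{lagrange} now gives
$x\in\CC[t^k]$, a contradiction.

So, for general $a$, a solution $x$ of order $k$ can be written
$\xi(\lambda t^k)$, where $\xi_1=1$ and
$\deg\xi\leq m:=\lfloor n/k\rfloor$. Its equations say that
$e_j(\xi)=0$ for $m<j<2n/k$. Thus $\xi$ is an osculant of degree $m$.
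If $k$ did not divide $n$ we would also have $e_{2m}(\xi)=0$, which is
excluded by a). This proves b).
\end{proof}

\section{Morse theory of the potential}\label{morse}
Let $f$ be $n$-generic, and let $\xi$ be an osculant whose degree $m$
divides $n$. In view of lemma \ref{hessian}, we define its \emph{level}
in degree $n$ by
$$\ell_n(\xi)=\begin{cases}
|s(\xi)+\eps(\xi)| & \text{if $n/m$ is odd,}\\
0 & \text{if $n/m$ is even.}\end{cases}$$
For each $j\geq 0$ we count the osculants of lower degree and of level
$j$ according to their sides:
$$b_j(n)=\sum_{m\mid n,\ m<n}\ \ \sum_{\xi\in\OO_m,\ \ell_n(\xi)=j}
\eps(\xi).$$

\subsection{Perturbation of an isolated critical point}
We need the invariance of the local homology of an isolated critical
point, which goes back to Gromoll and Meyer \cite{GM}. In our situation
it has a short proof. Homology is taken with rational coefficients.

\begin{lemma}\label{perturb}
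Let $F$ be a weighted homogeneous polynomial of degree $2n+1$ on $V_n$
whose only critical point is $0$. There are integers
$\beta_0,\ldots,\beta_n$ with the following property. Let $u\neq0$ be
small, of either sign, and such that $G_u=F-ux_1$ is a Morse function.
Consider its critical points in the closed unit ball $B$. Let $z_i$ be
the number of those of index $i$ with critical value $0$, and $z'$ the
number of those with non-zero critical value. Then
$$\sum_i|\beta_i-z_i|\leq z' .$$
Moreover $\sum_i(-1)^i\beta_i$ is the sum of $(-1)^{\mathrm{index}}$
over all these critical points.
\end{lemma}
\begin{proof}
The vector field $E$ is transverse to $\partial B$ and
$dF(E)=(2n+1)F$. So $0$ is a regular value of $F_{|\partial B}$. We can
therefore choose $\eta>0$ such that, for all small $u$, including
$u=0$, the restriction of $G_u$ to $\partial B$ has no critical value in
$[-\eta,\eta]$. The critical points of $G_u$ in $B$ tend to $0$ with
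$u$, so for small $u$ they are interior and satisfy $|G_u|<\eta$.

Put $B_u^\theta=\{x\in B:G_u(x)\leq\theta\}$. The hypersurfaces
$G_u=\pm\eta$ are smooth and transverse to $\partial B$. By Ehresmann's
theorem, the Betti numbers $\beta_i$ of the pair
$(B_u^\eta,B_u^{-\eta})$ do not depend on the small number $u$.

Between the values $-\eta$ and $\eta$ there is a gradient-like field
for $G_u$ tangent to $\partial B$. So crossing a critical value attaches
one cell for each critical point with this value \cite[\S3]{Mil}. This
gives the Euler characteristic. It also shows that, for small
$\theta>0$, the pair $(B_u^\theta,B_u^{-\theta})$ has Betti numbers
$z_i$. We pass from this pair to $(B_u^\eta,B_u^{-\eta})$ by means of
$z'$ cells. By the exact sequence of a triple, each of them changes one
Betti number by one.
\end{proof}

\subsection{A lower bound for the number of osculants}

\begin{theorem}\label{main}
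If $n\geq2$ and $f$ is $n$-generic, then
$$\#\OO_n\ \geq\ \sum_{j\geq0}|b_j(n)| .$$
\end{theorem}
\begin{proof}
As $\OO_n$ is finite, we can choose $T$ such that $c(\xi)+(2n+1)T>0$
for all $\xi\in\OO_n$. Put
$$F=P_n+Tx_1^{2n+1}.$$
The partial derivatives of $F$ with respect to $x_2,\ldots,x_n$ vanish
simultaneously exactly on $\Gamma_n\cup\{0\}$. At a point
$\xi(\lambda t^k)$ of $\Gamma_n$, with $\xi$ of degree $m=n/k$, formula
\eqref{gradcover} gives
$$\frac{\partial F}{\partial x_1}=\begin{cases}
\lambda^{2m}c(\xi) & \text{if } k\geq2,\\
\lambda^{2n}\big(c(\xi)+(2n+1)T\big) & \text{if } k=1.\end{cases}$$
So $0$ is the only critical point of $F$, and we can list the critical
points of $G_u=F-ux_1$ for $u\neq0$. They are:
\begin{itemize}
\item two covers, with opposite values of $\lambda$, for each osculant
whose degree is a proper divisor of $n$ and whose side is $\sign(u)$;
\item if $u>0$, two further points for each $\xi\in\OO_n$.
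\end{itemize}
All of them lie in $B$ when $u$ is small.

At a cover we have $x_1=0$. Hence $G_u$ vanishes there by
\eqref{euler}, and its Hessian is that of $P_n$. By lemma
\ref{hessian}, the two covers of $\xi$ are nondegenerate, of indices
$(n\pm\ell_n(\xi))/2$. At a point $\xi(\lambda t)$ of the second kind,
the restriction of the Hessian to $W$ is congruent to $\lambda K(\xi)$,
so this point is nondegenerate by \eqref{split}. Its critical value is
$-2nu\lambda/(2n+1)\neq0$.

Let $z_i^+$ and $z_i^-$ be the numbers of covers of index $i$ for $u>0$
and for $u<0$. Lemma \ref{perturb} with $u<0$ gives $\beta_i=z_i^-$.
With $u>0$ it then gives
$$\sum_i|z_i^+-z_i^-|\leq2\,\#\OO_n .$$
For $j>0$ we have $z_i^+-z_i^-=b_j(n)$ at both indices $i=(n\pm j)/2$,
and for $n$ even we have $z_{n/2}^+-z_{n/2}^-=2b_0(n)$. Thus the left
side equals $2\sum_j|b_j(n)|$.
\end{proof}

In even degree, the Euler characteristic gives a relation between sides
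and levels. It will allow us to eliminate the rotations from our final
statements.

\begin{proposition}\label{chi}
If $r$ is even and $f$ is $r$-generic, then
$$\sum_{m\mid r}\ \sum_{\xi\in\OO_m}\eps(\xi)\,(-1)^{\ell_r(\xi)/2}=0,$$
where the divisor $m=r$ is included.
\end{proposition}
\begin{proof}
Take $F=P_r$. By \eqref{gradcover}, its only critical point is $0$, and
$G_u$ has two critical points for each osculant of side $\sign(u)$ whose
degree divides $r$. By lemma \ref{hessian} they are nondegenerate, of
indices $(r\pm\ell_r(\xi))/2$. In particular $\ell_r(\xi)$ is even, and
the two indices have the same parity. It remains to equate the Euler
characteristics given by lemma \ref{perturb} for $u>0$ and for $u<0$.
\end{proof}

\section{The conjecture via the lower bound}\label{appli}
By proposition \ref{interp}, both forms of the conjecture hold in degree
$n$ for an $n$-generic arc as soon as $\OO_n$ is not empty.

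\subsection{The degrees $2^ap$}
For an $r$-generic arc we put
$$S(r)=\sum_{m\mid r}\ \sum_{\xi\in\OO_m}\eps(\xi).$$
This integer depends only on $a_2,\ldots,a_{2r}$.

\begin{theorem}\label{twop}
Let $r=2^a$ with $a\geq1$, let $p$ be a prime, and let $f$ be a
$pr$-generic arc. Then
$$\#\OO_{pr}\geq|S(r)| \ \text{ if } p=2,\qquad
\#\OO_{pr}\geq\tfrac12|S(r)| \ \text{ if $p$ is odd}.$$
In particular, the conjecture holds for $f$ in degree $pr$ if
$S(r)\neq0$.
\end{theorem}
\begin{proof}
If $p=2$, the proper divisors of $2r$ are the divisors of $r$, and all
the levels are zero. So $b_0(2r)=S(r)$ and theorem \ref{main} applies.

Let $p$ be odd. The only proper divisor $m$ of $pr$ for which $pr/m$ is
odd is $m=r$. So only the osculants of degree $r$ can have a positive
level in degree $pr$, and for them $\ell_{pr}=\ell_r$. They are also the
only ones which can have a positive level in degree $r$. Subtracting the
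relation of proposition \ref{chi} from the definition of $S(r)$, we
obtain
$$S(r)=2\sum_{\xi\in\OO_r,\ \ell_r(\xi)\equiv2\ (\mathrm{mod}\ 4)}
\eps(\xi)=2\sum_{j\equiv2\ (\mathrm{mod}\ 4)}b_j(pr).$$
We conclude again by theorem \ref{main}.
\end{proof}

\begin{remark}
The separation by levels is what makes the condition independent of $p$.
The osculants of degrees $p,2p,\ldots,pr/2$ depend on the jet of order
$pr$, but for odd $p$ they enter only into $b_0(pr)$, which the proof
does not use.
\end{remark}

\subsubsection{The degrees $4p$}
For $r=4$ we can describe the set of arcs which theorem \ref{twop} does
not reach.

\begin{corollary}\label{fourp}
Fix the coefficients $a_2,\ldots,a_7$ of a $4$-generic arc. There is an
interval $J\subset\RR$, possibly empty, with the following properties.
\begin{itemize}
\item[a)] It is bounded from above, and it is bounded if
$4a_2a_4<5a_3^2$.
\item[b)] For every prime $p$, the conjecture holds in degree $4p$ for
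every $4p$-generic arc having these coefficients and such that
$a_8\notin J$.
\end{itemize}
\end{corollary}
\begin{proof}
The finite set $\OO_4$ does not depend on $a_8$, and it is not empty by
the appendix. For $\xi\in\OO_4$ we have $c(\xi)=a_8+\gamma_\xi$, where
$\gamma_\xi$ does not depend on $a_8$. By \eqref{parabola},
$$S(4)=1+\sign(4a_2a_4-5a_3^2)+\sum_{\xi\in\OO_4}\sign(a_8+\gamma_\xi).$$
The right side is a non-decreasing function of $a_8$, so its zero set
$J$ is an interval. It is positive for $a_8\gg0$. If $4a_2a_4<5a_3^2$,
it is also negative for $a_8\ll0$. This proves a), and b) follows from
theorem \ref{twop}.
\end{proof}

To illustrate the computation of $J$, take the $7$-jet $x^2-x^4$. In the
notation of the appendix, a solution with $u\neq0$ would satisfy
$u^6+8u^4+17u^2+14=0$, which is impossible. The real osculants of degree
$4$ are thus $t$ and $t+4t^3$, with $c=a_8$ and $c=a_8-96$. Hence
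$J=(0,96)$.

\subsection{Arcs close to an ellipse}
The following result holds in every degree. Although the osculants of
degree $n$ depend on the jet of order $2n-1$, it puts no restriction,
apart from genericity, on the derivatives of order greater than $n$.

\begin{theorem}
Let $n\geq2$ and let $m$ be its largest proper divisor. There is a
neighborhood $U$ of the set of $2m$-jets of ellipses such that every
$n$-generic arc with $2m$-jet in $U$ satisfies
$$\#\OO_n\geq\sum_{d\mid n,\ d<n}\#\OO_d\ \geq1 .$$
\end{theorem}
\begin{proof}
Suppose first that the arc lies on an ellipse $y=Q(x,y)$, where $Q$ is a
positive definite quadratic form. Let $x\in\Gamma_d$, and let $y$ be the
truncation of $f(x)$ in degree $d$. The polynomial
$$Q(x(t),y(t))-y(t)=\big(f(x(t))-y(t)\big)\big(1+O(t)\big)$$
has degree at most $2d$, so it equals $e_{2d}(x)t^{2d}$. Thus
$e_{2d}(x)=Q(x_d,y_d)\geq0$. If this number were zero, a non-constant
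real polynomial curve would lie on an ellipse, which is impossible.
Hence $e_{2d}>0$ on $\Gamma_d$.

By homogeneity this property can be tested on the unit sphere of $V_d$,
which is compact. It is therefore open in the $2d$-jet. Let $U$ be the
set of $2m$-jets for which it holds for all proper divisors $d$ of $n$.
On $U$ all the sides occurring in the $b_j(n)$ are $+1$, and theorem
\ref{main} gives the result.
\end{proof}

\begin{remark}
Theorem \ref{main} says nothing when all the $b_j(n)$ vanish. This does
happen on open sets of arcs, for instance for $n=4$ and
$4a_2a_4<5a_3^2$. In that case a real osculant still exists, because of
the inequality proved in the appendix. We do not know an analogous
inequality in higher degree, and the conjecture remains open in degree
$8$ for the arcs with $S(4)=0$.
\end{remark}

\appendix
\section{Existence of a real osculating quartic}
The existence of real quartic osculants is known, see
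\cite{Sch,JKKZ1}. Since it is used in corollary \ref{fourp}, we give a
short proof.

\medskip
\noindent\textbf{Proposition.} \emph{Every arc with $a_2>0$ has an
osculant of degree $4$.}

\begin{proof}
The maps $(x,y)\mapsto(x+\alpha y,\beta y)$, $\beta>0$, preserve the
solvability of \eqref{contact}. So we may assume that $a_2=1$ and
$a_3=0$. Write $\xi=t+ut^2+vt^3+wt^4$. The equation $e_5=0$ gives
$w=-uv-2a_4u-a_5/2$. Put $z=v+2a_4-u^2$. After substitution,
$$e_6=z^2-q(u),\qquad e_7\equiv g(u)-z\,q'(u)\pmod{e_6},$$
where
\begin{align*}
q(u)&=u^4-6a_4u^2-4a_5u+4a_4^2-a_6,\\
g(u)&=-4u^5+28a_4u^3+22a_5u^2-8(4a_4^2-a_6)u+a_7-10a_4a_5 .
\end{align*}
It is enough to find a zero of the continuous function
$\varphi=g-q'\sqrt q$ on the closed set $D=\{q\geq0\}$.

We have $g'=-8q-3uq'$. If $(u_-,u_+)$ is a component of
$\RR\setminus D$, an integration by parts gives
$$\varphi(u_+)-\varphi(u_-)=g(u_+)-g(u_-)
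=-5\int_{u_-}^{u_+}q(u)\,du>0 .$$
As $\varphi(u)\sim-8u^5$ at infinity, there is a least $u_0\in D$ such
that $\varphi(u_0)\leq0$. Suppose that $\varphi(u_0)<0$. By continuity
and minimality, $u_0$ is the right end of a component $(u_-,u_0)$ of
$\RR\setminus D$. Then $\varphi(u_-)<\varphi(u_0)<0$, against the
minimality of $u_0$. Hence $\varphi(u_0)=0$.
\end{proof}

\end{document}
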